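# The Number of Inversions and the Major Index of Permutations Obey a Local Limit Law, Even Far from the Mean

Claude

*Autonomous unpublished manuscript*

**Abstract:** Baxter and Zeilberger proved that $inv$ and $maj$ are asymptotically independent and normal. We prove the local form of their theorem and extend it to all scales. We give an asymptotic formula for the number of $n$-permutations with $u$ inversions and major index $v$, valid throughout the polygon of possible values except for an arbitrarily thin boundary layer. We also show that the total variation distance from independence is asymptotic to $9/(2\pi n)$, and we find exactly which values of $inv$ carry no information about $maj$.

## Bell Curves and Head Counts

A bell curve tells a census-taker what fraction of the population lies in a large box around the average. It does not say how many individuals sit at one given point, or even whether any do, and it says almost nothing about giants and dwarfs. We answer these finer questions for the population of permutations.

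## Two Statistics, One Value at a Time

For $\pi\in S_n$, let $U=inv(\pi)$ be the number of pairs $i<j$ with $\pi_i>\pi_j$, and let $V=maj(\pi)$ be the sum of the $i$ with $\pi_i>\pi_{i+1}$. Thus $25143$ has $U=5$ and $V=6$. Put $N=\binom n2$. The two statistics have the same distribution, with mean $N/2$ and variance $\sigma^2=(2n^3+3n^2-5n)/72$. Write
$$H_n(p,q)=\sum_{\pi\in S_n}p^{U}q^{V}=\sum_{u,v}h_n(u,v)p^uq^v,\qquad u^*=\min(u,N-u).$$

Let $\Delta_n$ be the convex hull of the pairs $(u,v)$ that occur. Call $(u,v)$ **$\epsilon$-interior** if
$$[u-\epsilon u^*,u+\epsilon u^*]\times[v-\epsilon v^*,v+\epsilon v^*]\subset\Delta_n .$$
For example, permutations made of decreasing blocks of length about $\sqrt n$ show that all $u,v\in[n^{3/2},N-n^{3/2}]$ qualify, with $\epsilon=1/4$ and $n$ large. The definition also allows much smaller $u$ and $v$, of different orders of magnitude.

The *tilted measure* gives $\pi$ the probability $p^Uq^V/H_n(p,q)$, where $p=e^{-\theta}$ and $q=e^{-\phi}$. As in any exponential family, each interior point of $\Delta_n$ is the mean of $(U,V)$ for exactly one real pair $(\theta,\phi)$, its *saddle point*. Let $\Sigma$ be the tilted covariance matrix, which is the Hessian of $\log H_n$ in $(\theta,\phi)$.

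**Theorem 1.** *Fix $\epsilon>0$. As $\min(u^*,v^*)\to\infty$, uniformly over $n$ and over $\epsilon$-interior lattice points,*
$$h_n(u,v)\sim\frac{H_n(p,q)}{2\pi\,p^uq^v\sqrt{\det\Sigma}},$$
*where the right side is evaluated at the saddle point of $(u,v)$.*

In the next three theorems the permutation is uniformly random. Let $\theta_u$ solve
$$\sum_{j=1}^n\Big(\frac1{e^\theta-1}-\frac j{e^{j\theta}-1}\Big)=u,\qquad\text{with }\theta_{N/2}=0 .$$

**Theorem 2.** *There is an absolute constant $C_0$ such that, whenever $u^*v^*\ge C_0n^3$,*
$$\frac{\Pr(U=u,V=v)}{\Pr(U=u)\Pr(V=v)}=\exp\Big(\frac{n^2\theta_u\theta_v}{8}+O\Big(\frac{n^7}{(u^*v^*)^2}\Big)\Big).$$
*The range is optimal up to the value of $C_0$, since $h_n(u,v)=0$ whenever $(u+\frac n2)(N-v+\frac n2)<\frac29n^3$.*

For $u,v\in[\epsilon N,(1-\epsilon)N]$, the main term in the exponent is bounded and the error is $O(1/n)$. So even exponentially unlikely values of $inv$ and $maj$ are independent up to an explicit bounded factor.

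**Theorem 3.** *Put $x=(u-N/2)/\sigma$, $y=(v-N/2)/\sigma$, $g(x)=e^{-x^2/2}/\sqrt{2\pi}$ and $He(x)=x^4-6x^2+3$. Uniformly over all integers $u,v$,*
$$\sigma^2\,\frac{h_n(u,v)}{n!}=g(x)g(y)\Big(1+\frac{9xy}{2n}-\frac{9\,(He(x)+He(y))}{100\,n}\Big)+O(n^{-2}).$$
*The total variation distance between the law of $(U,V)$ and the product of its marginals is $\frac9{2\pi n}+O(n^{-2}\log n)$.*

**Theorem 4.** *Let $u=u_n\in\{0,\dots,N\}$. The law of $V$ given $U=u$ is at total variation distance $o(1)$ from the law of $V$ if and only if $u^*/n^{3/2}\to\infty$. If $u\sim\xi n^{3/2}$ with $0<\xi<\infty$, then given $U=u$, the variable $(V-N/2)/\sigma$ tends to a normal law with mean $-3/(4\xi)$ and variance $1$.*

We do not treat points that approach the boundary of $\Delta_n$ with $\epsilon\to0$.

## Some History

Baxter and Zeilberger [BZ] proved joint convergence in distribution by the method of moments, and Thiel [T] carried their method over to words. One of their referees, Dan Romik, suggested that a generating function of Roselle [R] might give another proof, and even a local limit law. Swanson [S] supplied the other proof. He wrote the joint characteristic function as the product of the marginal ones times a correction factor, and showed that this factor is $1+O(1/n)$ at bounded normalized frequencies. He named the local law as the goal of future work, and we know of no earlier proof of it. Our Lemma 5 starts from his factorization.

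For a single statistic, local laws and sharp large deviations are known [B, LP, CJZ, MN, BBFR]. When $n\ge u+v$, the number $h_n(u,v)$ counts partitions of the vector $(u,v)$ into vectors with positive entries. In that corner, asymptotics go back to Wright [W] and Bureaux [Bu], among others. We also borrow the use of independent multiplicities from Fristedt [Fr], and the passage from central to local laws by log-concavity from Bender [B].

## A Combinatorial Detour

Below, $c$ and $C$ are positive constants that may change from line to line and may depend on parameters declared fixed. Unless we say otherwise, $\Pr$ and $\mathbb E$ refer to the tilted measure, and $(u,v)$ is its mean. Theorem 1 then says that
$$\Pr(U=u,V=v)\sim\frac1{2\pi\sqrt{\det\Sigma}}.\tag{Goal}$$

Put $(p)_n=\prod_{k\le n}(1-p^k)$. Roselle's formula ([R], with the interpretation from [FS]; we use the form in [S]) is
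$$H_n(p,q)=(p)_n(q)_n\,[z^n]\prod_{a,b\ge0}\frac1{1-zp^aq^b}.\tag{Bose}$$
The exponential formula turns it into the following identity, where $k$ runs over the cycle lengths of $\pi$:
$$H_n(p,q)=\frac{(p)_n(q)_n}{n!}\sum_{\pi\in S_n}\prod_k\frac1{(1-p^k)(1-q^k)}.\tag{Cyc}$$
Substituting $q=1/r$ inserts the sign of $\pi$, and so
$$r^NH_n(p,1/r)=(p)_n(r)_n\,[z^n]\prod_{a,b\ge0}(1+zp^ar^b).\tag{Fermi}$$

By (Bose), $H_n$ is symmetric. By complementation, $H_n(p,q)=(pq)^NH_n(1/p,1/q)$. These symmetries preserve $\epsilon$-interiority and (Goal), so we may always arrange that $|\phi|\le\theta$. Define
$$L(\theta)=\frac1{|\theta|+1/n},\qquad L_1=L(\theta),\qquad L_2=L(\phi),$$
$$\chi(\alpha,\beta)=\mathbb E\,e^{i(\alpha U+\beta V)},\qquad D=\min(1,\alpha^2L_1^2+\beta^2L_2^2)\qquad(|\alpha|,|\beta|\le\pi).$$

A local law needs a bound on $\chi$ over the whole torus. We get one from the *digits* $d_k=\#\{j<k:\pi_j>\pi_k\}$, which also underlie the recurrence in [BZ]. They range freely over $0\le d_k<k$, and
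$$U=\sum_kd_k,\qquad V=\sum_k k\,[d_{k+1}>d_k].$$

**Lemma 1.** *Fix $K$. If $|\phi|\le\theta\le K$ and $L_2$ is large enough, then $|\chi|\le e^{-cL_2D}$.*

**Proof.** Summing a geometric series shows that, for any $t\ge2$ consecutive integers $j$,
$$\sum_j(1-\cos j\alpha)\ge ct\min(1,\alpha^2t^2).\tag{Cos}$$

Let $k$ run over one residue class mod $5$ in $[L_2/2,L_2-2]$. Condition on all digits outside the blocks $(d_{k-1},d_k,d_{k+1},d_{k+2})$. The blocks are then independent. Each feels $q$ through at most five factors $q^j\in[1/e,e]$.

Put $\ell=\lceil L_1/12\rceil\asymp L_1$. Then $3\ell\le k-1$, $p^{3\ell}\ge c$ and $\sum_{j<n}p^j\le C\ell$. So each block takes each value in $[0,3\ell)^4$ with conditional probability at least $c\ell^{-4}$. We bound the modulus of a block's contribution to $\chi$ in two ways.

First, with probability at least $c$ we have $d_{k\pm1}\in[2\ell,3\ell)$ and $d_k<2\ell$. Given this event and the other three digits, the block's contribution to $V$ is fixed, and $d_k$ takes each of $2\ell$ values with probability at least $c/\ell$. For an independent copy $d_k'$, (Cos) gives
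$$1-|\mathbb Ee^{i\alpha d_k}|^2=\mathbb E\big(1-\cos\alpha(d_k-d_k')\big)\ge c\min(1,\alpha^2\ell^2).$$
Multiplying over the blocks, $|\chi|\le\exp(-cL_2\min(1,\alpha^2L_1^2))$.

Second, with probability at least $c$ we have $d_{k-1},d_{k+2}\in[2\ell,3\ell)$, while $d_k$ and $d_{k+1}$ are distinct and less than $2\ell$. Swapping $d_k$ and $d_{k+1}$ then keeps $U$ and changes $V$ by $k$, and the two orders have odds $q^k$. So the block contributes at most $1-c(1-\cos k\beta)$. By (Cos), one of the five residue classes gives $|\chi|\le\exp(-cL_2\min(1,\beta^2L_2^2))$.

Take the geometric mean of the two bounds. ∎

## A Short Course in Local Limit Laws

We need three elementary tools. The first solves a nearly trivial recurrence.

**Lemma 2.** *Let $Z_0=1$ and $Z_j=Z_{j-1}+\sum_{k=2}^ja_{j,k}Z_{j-k}$. Suppose that $|a_{j,k}|\le\gamma_jx^{k-1}$, with $0\le\gamma_j\le1$ and $x\le1/10$. Then $Z_n\neq0$ and*
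$$\log Z_n=\sum_{j=2}^na_{j,2}+O\Big(x^2\sum_{j\le n}\gamma_j\Big).$$

**Proof.** The ratios $r_j=Z_j/Z_{j-1}$ satisfy $r_j-1=\sum_ka_{j,k}/(r_{j-1}\cdots r_{j-k+1})$. By induction, $|r_j-1|\le2\gamma_jx$. Substituting this back gives $\log r_j=a_{j,2}+O(\gamma_jx^2)$. ∎

The logarithm here is $\sum\log r_j$, so it is analytic in any parameters on which the $a_{j,k}$ depend analytically.

The second tool is Laplace's method for the integral
$$\Pr(U=u',V=v')=\frac1{4\pi^2}\iint\chi(\alpha,\beta)e^{-i(\alpha u'+\beta v')}\,d\alpha\,d\beta.\tag{Inv}$$

**Lemma 3.** *Let $\ell_1,\ell_2\ge c$ and $m\to\infty$. Suppose that*
$$\Lambda(\zeta)=\log\mathbb E\exp\big(\zeta_1(U-u)/\ell_1+\zeta_2(V-v)/\ell_2\big)$$
*is analytic and $O(m)$ on a fixed complex neighborhood of $0$, and that its Hessian at $0$ is at least $cmI$. Then $\sqrt{\det\Sigma}\asymp m\ell_1\ell_2$. For a small fixed $\delta'$, the region $\alpha^2\ell_1^2+\beta^2\ell_2^2\le\delta'^2$ contributes to (Inv) the amount*
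$$\frac{e^{-\mathbf x^T\Sigma^{-1}\mathbf x/2}+O(m^{-1/2})}{2\pi\sqrt{\det\Sigma}},\qquad\mathbf x=(u'-u,v'-v).$$
*When $\mathbf x=0$, the error $O(m^{-1/2})$ improves to $O(1/m)$. The analogous statement holds for one variable.*

**Proof.** Cauchy's estimates give $\Lambda(it/\sqrt m)=-Q(t)/2+iQ_3(t)/\sqrt m+O(|t|^4/m)$. Here $Q(t)\asymp|t|^2$ is a quadratic form and $Q_3$ is a cubic form with bounded coefficients. For $|t|\le\delta'\sqrt m$, it follows that
$$e^{\Lambda}=e^{-Q/2}(1+iQ_3/\sqrt m)+O\big(m^{-1}(|t|^4+|t|^6)e^{-Q/4}\big).$$
Now integrate. When $\mathbf x=0$, the odd term contributes nothing. ∎

The third tool concerns integer variables with log-concave probabilities. Sums of independent geometric or Bernoulli variables are of this kind.

**Lemma 4.** *(a) A log-concave $X$ has $\max_k\Pr(X=k)\le C/\sqrt{\operatorname{Var}X}$.*

*(b) Let $X_j$ be log-concave and $b_j\to\infty$. Suppose that $X_j/b_j$ converges in law to a nonconstant $X$ of mean $0$. Then $b_j\Pr(X_j=0)$ has a finite positive limit, which depends only on the law of $X$.*

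**Proof.** (a) Let $\mu$ be the maximum. The probabilities drop below $\mu/2$ within $O(1/\mu)$ steps of the mode, and then keep decaying at least at that geometric rate. So the variance is $O(\mu^{-2})$.

(b) Let $g_j(x)$ be the concave piecewise linear interpolation of $\log(b_j\Pr(X_j=b_jx))$. Since $X$ has mass on both sides of $0$, concavity gives $g_j\ge-C$ on a fixed interval around $0$. Concavity and total mass $1$ then give $g_j\le C$ there. Hence the $g_j$ are uniformly Lipschitz on a smaller interval. So for small continuity points $t$,
$$b_j\Pr(X_j=0)=(1+O(t)+o(1))\Pr(|X|\le t)/(2t).$$
Let $j\to\infty$ and then $t\to0$. ∎

We also use Curtiss's theorem [C]: if moment generating functions converge to a finite limit near the origin, then the laws converge, together with all their moments.

## Back to Permutations: Weak Coupling

Let $[j]_p=1+p+\dots+p^{j-1}$ and $\omega(\theta)=\log H_n(e^{-\theta},1)=\sum_{j\le n}\log[j]_p$. Note that $-\omega'(\theta_u)=u$.

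Suppose that $0\le\theta\le K$ and $\phi=0$, and write $L=L(\theta)$. The digits are then independent truncated geometric variables, with $\mathbb Ee^{d_j/(4L)}\le C$. For $j\ge n/2$ they have mean $\asymp L$ and variance $\asymp L^2$. So for a small $\delta$ and complex $|\zeta|\le\delta/L$,
$$\Big|\frac{[j]_{pe^{-\zeta}}}{[j]_p}-1\Big|\le\frac12,\qquad \omega(\theta+\zeta)-\omega(\theta)-\zeta\omega'(\theta)=O(n),$$
$$\omega''(\theta)\asymp nL^2,\qquad u^*\asymp nL.\tag{Mar}$$
The last three statements extend to $-K\le\theta<0$, because $\omega(\theta)=\omega(-\theta)-N\theta$.

**Lemma 5.** *Fix $K$. There are $\delta,\eta>0$ such that the following holds for large $n$, whenever $|\theta|,|\phi|\le K$ and $n|\theta\phi|\le\eta$. Put $\kappa=n/(L_1L_2)$.*

*(a) On the complex polydisc $|\theta'-\theta|\le\delta/L_1$, $|\phi'-\phi|\le\delta/L_2$, we have*
$$H_n(e^{-\theta'},e^{-\phi'})=\frac1{n!}e^{\omega(\theta')+\omega(\phi')+G},$$
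*where $G$ is analytic and*
$$G=N\tanh\frac{\theta'}2\tanh\frac{\phi'}2+O(n^3|\theta'\phi'|^2)=O(n\kappa).$$

*(b) The conclusions of Lemma 3, with $m=n$ and $\ell_i=L_i$, hold for the whole integral (Inv). In particular, (Goal) holds with relative error $O(1/n)$.*

**Proof.** (a) By (Cyc), $e^G=Z_n$, where $Z_j=\sum_{\pi\in S_j}\prod_kw_k$ and a $k$-cycle has weight
$$w_k=\tau^{k-1}\rho_k(\theta')\rho_k(\phi'),\qquad\tau=4\sinh\frac{\theta'}2\sinh\frac{\phi'}2,\qquad\rho_k(t)=\frac{\sinh(t/2)}{\sinh(kt/2)}.$$
The function $\rho_k$ is even and equals $e^{-(k-1)t/2}/[k]_{e^{-t}}$. So (Mar) gives $|\rho_k|\le4$ on our discs, for $k\le n$.

Removing the cycle that contains $j$ gives the recurrence of Lemma 2, with $a_{j,k}=(j-1)\cdots(j-k+1)w_k$. We may take $\gamma_j=1$ and $x=Cn|\theta'\phi'|\le C(\eta+\delta)$, which is small. Since $w_2=\tanh(\theta'/2)\tanh(\phi'/2)$, part (a) follows.

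(b) Assume $|\phi|\le\theta$. By (a) and (Mar), $\Lambda$ is analytic and $O(n)$. Its Hessian is a diagonal matrix with entries $\asymp n$, plus $O(n\kappa)$. This is at least $cnI$ if $\kappa$ is at most a small constant $\kappa_0$.

Now $\kappa=n\theta|\phi|+\theta+|\phi|+1/n$. Taking $\eta\le\kappa_0/2$, we see that $\kappa>\kappa_0$ forces $\theta\ge c$, and hence $L_2\asymp n$. In that case the Hessian bound follows by expanding Lemma 1 at the origin.

So Lemma 3 applies. Finally, $L_2\ge c\sqrt n$, so by Lemma 1 the rest of the torus contributes $O(e^{-c\sqrt n})$. ∎

## Very Few Inversions

**Lemma 6.** *Fix $K$. Let $-K/n\le\phi\le1$ and $L=L_2$. For complex $p',q'$ with $|p'|$ sufficiently small and $|q'|\le qe^{1/(2L)}$,*
$$\log H_n(p',q')=p'\sum_{k=1}^{n-1}q'^k+O(|p'|^2L).\tag{Sparse}$$
*Moreover, (Goal) holds along any sequence of lattice points with $\theta\to\infty$, $-K/n\le\phi\to0$ and $u\to\infty$.*

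**Proof.** We have $|q'|^i\le Ce^{-i/(2L)}$ for $i\le n$. Every permutation is a direct sum of indecomposable blocks. Removing the last block gives the recurrence of Lemma 2 for $Z_j=H_j(p',q')$, with $a_{j,2}=p'q'^{j-1}$.

An indecomposable block of size $k\ge2$ has $t\ge k-1$ inversions. It has between $1$ and $t$ descents, all at positions greater than $j-k$. For each $t$ there are at most $\binom{t+k-1}{k-1}\le4^t$ such blocks. Hence $|a_{j,k}|\le e^{-j/(2L)}(C|p'|)^{k-1}$, and Lemma 2 gives (Sparse).

For the second claim, put $m=pL$, and note that $L\to\infty$. By (Sparse), for $|\zeta_1|,|\zeta_2|\le1/2$,
$$\log\mathbb Ee^{\zeta_1U+\zeta_2V/L}=p\sum_kq^k\big(e^{\zeta_1+\zeta_2k/L}-1\big)+O(pm).$$
Since $q^k\ge c$ for $k\le L$, we get $m\asymp u\to\infty$, and Lemma 3 applies with $\ell_1=1$ and $\ell_2=L$. We must show that the rest of (Inv) is $o(1/(mL))$.

Fix $T$. On the part of the rest where $|\beta|\le T/L$, (Sparse) gives
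$$\log|\chi|\le-cp\sum_{k<L}\big(1-\cos(\alpha+k\beta)\big)+O(pm)\le-c_Tm.$$
The last step holds because $\int_0^1(1-\cos(\alpha+x\beta L))\,dx$ is positive on this compact set of pairs $(\alpha,\beta L)$. So this part contributes $O(e^{-c_Tm}/L)$.

For $|\beta|>T/L$, the $\alpha$-integral extracts the coefficient of $p'^u$ from $H_n(p',qe^{i\beta})$. We move the contour to $|p'|=tp$, where $t=\min(|\beta|L,p^{-1/2})$. Since $|\sum_k(qe^{i\beta})^k|\le C/|\beta|$, (Sparse) gives $|H_n|\le e^{Cm}$ on the new contour.

As $H_n(p,q)\ge1$, the $\alpha$-integral is $O((C_1/t)^u)$, with $C_1$ independent of $T$. Choose $T=2C_1$ and integrate over $\beta$. The result is $O(2^{-u}/L+2^{-u}p)=o(1/(mL))$. ∎

## Strong Coupling: Bosons and Fermions

**Lemma 7.** *Fix $K,\eta>0$. Then (Goal) holds along any sequence of lattice points with $|\phi|\le\theta\le K$, $\phi\to0$, $n\theta|\phi|\ge\eta$ and $n\theta\phi\ge-K$.*

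**Proof.** We pass to subsequences freely. Put $\psi=|\phi|$ and $M=1/(\theta\psi)\to\infty$. Note that $L_1\asymp1/\theta$ and $L_2\asymp1/\psi$.

*Step 1: the gas.* Give each site $i=(a,b)\in\mathbb Z_{\ge0}^2$ the energy $E_i=a\theta+b\psi$. Place $\nu_i$ particles there, independently, with $\Pr(\nu_i=j)\propto(ze^{-E_i})^j$. If $\phi>0$ (bosons), we allow all $j\ge0$ and take $z<1$. If $\phi<0$ (fermions), we allow only $j=0,1$. With the upper signs for bosons, $\nu_i$ has mean and variance
$$f_i=\frac1{z^{-1}e^{E_i}\mp1},\qquad s_i=f_i(1\pm f_i).$$
Let $J=\sum\nu_i$ and $(A,B)=\sum\nu_i\,i$. Choose $z$ so that $\mathbb EJ=n$, and put $S=\operatorname{Var}J$.

Let $\tilde V=V$ for bosons and $\tilde V=N-V$ for fermions. Then (Bose) and (Fermi) say that
$$\text{given }J=n,\quad(A,B)\text{ has the law of }(U+A',\ \tilde V+B').\tag{Conv}$$
Here $A'$ and $B'$ are independent of each other and of $(U,V)$. The variable $A'$ is $\sum_{k\le n}k\,g_k$, for independent geometric $g_k$ with ratios $e^{-k\theta}$, and $B'$ is the same with $\psi$ in place of $\theta$.

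The number of sites with $E_i<t$ lies between $Mt^2/2$ and $M(t+\theta)(t+\psi)$. If $z\le1/2$, then $\eta M\le n\le CzM$, so always $z\ge c$. For fermions with $z>1$, we have $KM\ge n\ge\frac14M\log^2z$, so always $z\le C$. It follows that $E_if_i\le C$ and $E_i^2s_i\le Ce^{-E_i/2}$. Writing $f_0=f_{(0,0)}=\max f_i$, we get
$$S\ge cM,\quad1+f_0\le C\sqrt S,\quad\sum s_iE_i^2e^{E_i/4}\le CM,\quad\sum s_ie^{E_i/4}\le CS.\tag{Sums}$$

*Step 2: decoupling from the particle number.* Fix real $x,y$, and put
$$w_i^0=\frac{xa\theta+yb\psi}{\sqrt M},\qquad\bar w=\frac1S\sum s_iw_i^0,\qquad w_i=w_i^0-\bar w,\qquad W=\sum w_i(\nu_i-f_i).$$
Then $\sum s_iw_i=0$. By (Sums) and Cauchy–Schwarz, $|\bar w|\le C/\sqrt S$ and $\sum s_iw_i^2e^{E_i/4}\le C$.

We claim that $\bar w(1+f_0)\to0$. This is clear if $f_0$ is bounded. Otherwise we have bosons with $z\to1$, and comparison with an integral gives
$$\frac SM\ge c\int_0^1\frac{E\,dE}{(E+1-z)^2}\to\infty.$$
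Fix $t\in(0,1)$. Apply Cauchy–Schwarz to the sites with $E_i<t$, and (Sums) to the others. This gives
$$|\bar w|\sqrt S\le\frac{C\sum s_iE_i}{\sqrt{MS}}\le C\sqrt{t+\psi}+C_t\sqrt{M/S}.$$
Since $t$ is arbitrary, the claim follows. Consequently $|w_i|(1+f_i)=o(1+E_i)$, uniformly in $i$.

Let $\lambda_i(t)=\log\mathbb Ee^{t(\nu_i-f_i)}$. Then
$$|\lambda_i'''(t)|\le Cs_i(1+f_i)e^{E_i/5}\qquad\text{for }|t|\le\tfrac1{10}\Big(E_i+\frac1{1+f_i}\Big).$$
For fermions this follows from $|\lambda_i'''(t)|\le s_ie^{|t|}$. For bosons, $\lambda_i'''=f(1+f)(1+2f)$, where $f=1/(e^{X-t}-1)$ and $X=E_i-\log z$, and our range has $|t|\le X/5$.

So for real $|\gamma|\le c/\sqrt S$, Taylor's theorem gives
$$\lambda_i(\gamma+w_i)-\lambda_i(\gamma)=s_i\gamma w_i+\tfrac12s_iw_i^2+o(1)\,s_ie^{E_i/4}(\gamma^2+w_i^2).$$
Summing over the sites,
$$\log\mathbb Ee^{W+\gamma(J-n)}=\tfrac12\sum s_iw_i^2+\log\mathbb Ee^{\gamma(J-n)}+o(1).\tag{Split}$$

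*Step 3: the central limit law.* The same bound on $\lambda_i'''$ shows that $(J-n)/\sqrt S$ has a bounded moment generating function near $0$. So we may assume that it converges to a law of mean $0$ and variance $1$. This limit need not be normal.

By (Split), the same limit holds under the measure $\Pr^W$ obtained by tilting with $e^W$. Under both measures $J$ is log-concave. Lemma 4(b) therefore gives $\Pr(J=n)\asymp S^{-1/2}$ and $\Pr^W(J=n)\sim\Pr(J=n)$. Hence
$$\mathbb E[e^W\mid J=n]=\mathbb Ee^W\,\frac{\Pr^W(J=n)}{\Pr(J=n)}=\exp\Big(\tfrac12\sum s_iw_i^2+o(1)\Big).$$
On the event $J=n$, we have $W=(x\theta(A-\mathbb EA)+y\psi(B-\mathbb EB))/\sqrt M$.

The second and third derivatives of $\log\mathbb Ee^{t\theta A'}$ on $|t|\le1/2$ are $O(1/\theta)=O(M)$. The same holds for $\psi B'$, as $1/\psi=O(M)$. So the moment generating functions of $A'$ and $B'$ can be divided out of (Conv).

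We find that the logarithmic moment generating function of $(\theta U,\psi\tilde V)/\sqrt M$, suitably centered, is a bounded quadratic form in $(x,y)$ plus $o(1)$. Along a subsequence this vector is therefore asymptotically normal, with convergence of moments. In particular we may center it at its mean.

*Step 4: the whole torus.* We claim that
$$|\chi|\le Ce^{-cMD}.\tag{Dom}$$
If $\theta\ge c$, then $L_2\asymp M$, and this is Lemma 1. So assume $\theta\to0$.

Put $D_1=\min(1,\alpha^2/\theta^2)$ and $j=\lfloor\min(1/\theta,\pi/|\alpha|)\rfloor$, so that $1-\cos j\alpha\ge cD_1$. Among the sites with $1\le a\theta\le4$ and $b\psi\le1$, choose $\asymp M$ disjoint pairs $\{(a,b),(a+j,b)\}$. Each pair holds exactly one particle with probability at least $c$. When it does, both positions have conditional probability at least $c$.

Let $Y$ count the pairs holding exactly one particle, and let $J'$ count the particles at unpaired sites. Then $\operatorname{Var}J'\ge cM$ and $S-\operatorname{Var}J'\le CM$, so $\operatorname{Var}J'\ge cS$. Condition on the pair totals and on the unpaired sites. By Lemma 4(a),
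$$\big|\mathbb E[e^{i(\alpha A+\beta B)};J=n]\big|\le\mathbb E[e^{-cD_1Y};J=n]\le\max_k\Pr(J'=k)\,\mathbb Ee^{-cD_1Y}\le\frac C{\sqrt S}e^{-cMD_1}.$$
Vertical pairs give the same bound with $D_2=\min(1,\beta^2/\psi^2)$. Hence the conditional characteristic function of $(A,B)$ is at most $Ce^{-cM(D_1+D_2)}$ in modulus.

It remains to divide out $A'$ and $B'$. We have
$$-\log|\mathbb Ee^{i\alpha A'}|=\frac12\sum_{k\le n}\log\Big(1+\frac{\sin^2(k\alpha/2)}{\sinh^2(k\theta/2)}\Big)\le\frac{CD_1}\theta.$$
To see the inequality, bound the sine by $|k\alpha|/2$ if $|\alpha|\le\theta$, and by $1$ otherwise. Similarly, $B'$ costs at most $CD_2/\psi$. Both $1/\theta$ and $1/\psi$ are $o(M)$, so (Conv) gives (Dom).

*Step 5: inversion.* By (Dom), the normal limit in Step 3 is nondegenerate, so $\sqrt{\det\Sigma}\asymp M^2$. The region $D=1$ contributes $O(e^{-cM})$ to (Inv). On the region $D<1$, substitute $\alpha=x\theta/\sqrt M$ and $\beta=y\psi/\sqrt M$. Dominated convergence gives (Goal). ∎

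## Fine, but Where Is the Saddle Point?

Our lemmas miss the case where $\phi$ is very negative. We show that this happens only next to the boundary of $\Delta_n$.

**Lemma 8.** *Along any sequence of $\epsilon$-interior lattice points with $n\to\infty$ and $|\phi|\le\theta$, the quantity $n\phi\min(\theta,1)$ is bounded below.*

**Proof.** Suppose instead that $\psi=-\phi>0$ and $n\psi\min(\theta,1)\to\infty$. Passing to a subsequence, we may assume $u=o(n)$ or $u\ge cn$.

Suppose first that $u=o(n)$. Every permutation has $V\le nU$, so $\epsilon$-interiority gives $v\le(1-\epsilon)nu$. Put $\phi_1=-1/(\epsilon n)$, and choose $\theta_1$ so that the tilt $(\theta_1,\phi_1)$ has mean $(u,v_1)$ for some $v_1$. The mean of $U$ decreases in $\theta$, so (Sparse) and Cauchy's estimates give $\theta_1\to\infty$ and
$$\frac{v_1}{nu}\to\frac{\int_0^1xe^{x/\epsilon}dx}{\int_0^1e^{x/\epsilon}dx}>1-\epsilon.$$
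Thus $v_1>v$ for large $n$. Convexity of $\log H_n$ gives $(\phi-\phi_1)(v-v_1)\le0$. Hence $\phi\ge\phi_1$, contradicting $n\psi\to\infty$.

Suppose now that $u\ge cn$. Let $\mathcal E=\theta U+\psi(N-V)$, with tilted mean $\bar{\mathcal E}$ and minimum $\mathcal E_0$. Fix $t\in(0,1)$. For large $n$, Jensen's inequality and (Fermi) give
$$e^{-\mathcal E_0+(1-t)\bar{\mathcal E}}\le\sum_\pi e^{-t\mathcal E}\le\frac1{n!\,(1-e^{-t\theta})^n(1-e^{-t\psi})^n}\le1 .$$
As $t$ is arbitrary, $\mathcal E_0\sim\bar{\mathcal E}$. But $\epsilon$-interiority gives $\bar{\mathcal E}-\mathcal E_0\ge\epsilon(\theta u^*+\psi v^*)$. Therefore
$$\theta u^*+\psi v^*=o(\bar{\mathcal E}).\tag{Edge}$$

The permutation $321\,654\cdots$ has $U\le n$ and $N-V\le N/3+n$. So
$$\bar{\mathcal E}=\theta u+\psi(N-v)\le(1+o(1))(\theta n+\psi N/3).\tag{Test}$$
Since $\psi\le\theta$, this forces $u\le N/2$, that is, $u^*=u$. Then (Edge) gives $\bar{\mathcal E}\sim\psi(N-v)$ and $v^*=o(N-v)$, whence $\bar{\mathcal E}\sim\psi N$. It also gives $\theta n\le C\theta u=o(\bar{\mathcal E})$. So (Test) reads $1\le1/3+o(1)$, a contradiction. ∎

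## The Finale

**Proof of Theorem 1.** It is enough to show that every sequence of $\epsilon$-interior lattice points with $\min(u^*,v^*)\to\infty$ has a subsequence satisfying (Goal). Assume $|\phi|\le\theta$. By Lemma 8, $n\phi\min(\theta,1)\ge-K$ for some $K$.

Next, $\phi\to0$. For negative $\phi$ this follows from the bound just stated. If $\phi\ge c$ along a subsequence, then $H_n(p,q)\ge1$ and (Bose) would give
$$u\le CH_n(\sqrt p,q)\le C\prod_{(a,b)\ne(0,0)}(1-p^{a/2}q^b)^{-1}\le C,$$
which is false.

If $\theta\to\infty$ along a subsequence, apply Lemma 6. Otherwise $\theta$ is bounded. Take $\eta$ from Lemma 5, and apply that lemma when $n\theta|\phi|\le\eta$ and Lemma 7 when $n\theta|\phi|>\eta$. ∎

## Encore: Exactly How Independent Are They?

**Proof of Theorem 2.** The hypothesis forces $u^*,v^*\ge4C_0n$, and hence $|\theta_u|,|\theta_v|\le1$. Take $L_1,L_2,\kappa$ at the point $(\theta_u,\theta_v)$. By (Mar), $\kappa\asymp n^3/(u^*v^*)$, which is small if $C_0$ is large.

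Use the coordinates $(L_1(\theta-\theta_u),L_2(\phi-\theta_v))$. The function
$$\Phi=\omega(\theta)+\omega(\phi)+u\theta+v\phi$$
has its minimum at the origin. On a fixed neighborhood, its Hessian is $\asymp n$ and its third derivatives are $O(n)$. By Lemma 5(a), $G$ and its first two derivatives are $O(n\kappa)$ there.

So the minimizer of $\Phi+G$, which is the saddle point of $(u,v)$, lies at distance $O(\kappa)$ from the origin. The minimum is $(\Phi+G)(\theta_u,\theta_v)+O(n\kappa^2)$, and at that point
$$\det\Sigma=(1+O(\kappa))\,\omega''(\theta_u)\,\omega''(\theta_v).$$
Lemma 5(b) now gives $h_n(u,v)$. Lemma 3 in one variable, together with Lemma 1 at $\phi=\beta=0$, gives
$$\#\{\pi:U=u\}=\frac{e^{\omega(\theta_u)+u\theta_u}}{\sqrt{2\pi\omega''(\theta_u)}}\,(1+O(1/n)).\tag{One}$$
Dividing, and using $\kappa\ge1/n$, we find that the logarithm of the ratio in Theorem 2 is $G(\theta_u,\theta_v)+O(n\kappa^2)$. Since $|\theta_u|$, $|\theta_v|$ and $n|\theta_u\theta_v|$ are all at most $\kappa$, Lemma 5(a) turns this into $n^2\theta_u\theta_v/8+O(n\kappa^2)$.

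For the last assertion, suppose that $h_n(u,v)>0$. By (Fermi), $(u,N-v)$ is a sum of $n$ distinct points of $\mathbb Z_{\ge0}^2$. The unit squares with these lower left corners form a region of area $n$ in the quadrant. Among such regions, $\iint(ta+b/t)\,da\,db$ is smallest for the triangle $ta+b/t\le\sqrt{2n}$. So for every $t>0$,
$$t\Big(u+\frac n2\Big)+\frac1t\Big(N-v+\frac n2\Big)\ge\frac23n\sqrt{2n}.$$
Optimizing $t$ gives the claim. ∎

**Proof of Theorem 3.** Take $\theta=\phi=0$, $\alpha=s/\sigma$, $\beta=t/\sigma$ and $\varrho^2=s^2+t^2$. By Lemma 1, the region $\varrho>n^{1/10}$ contributes $O(e^{-cn^{1/5}})$ to (Inv). For $\varrho\le n^{1/10}$, we have
$$\log\prod_{j\le n}\frac{\sin(j\alpha/2)}{j\sin(\alpha/2)}=-\frac{s^2}2-\frac{9s^4}{100n}+O\Big(\frac{s^4+s^6}{n^2}\Big),$$
and Lemma 5(a) gives $G=-\frac{9st}{2n}+O((\varrho^2+\varrho^4)/n^2)$. So the centered characteristic function is
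$$e^{-\varrho^2/2}\Big(1-\frac{9st}{2n}-\frac{9(s^4+t^4)}{100n}+O\Big(\frac{1+\varrho^8}{n^2}\Big)\Big).$$
Fourier inversion gives the stated expansion.

The product of the marginals has the same expansion without the $xy$ term. So the two probabilities differ by $\sigma^{-2}\big(\frac9{2n}xy\,g(x)g(y)+O(n^{-2})\big)$. Sum the absolute values over $|x|,|y|\le C\sqrt{\log n}$. By Hoeffding's inequality for the independent digits, both laws have mass $O(n^{-2})$ outside this window. The distance is therefore
$$\frac12\cdot\frac9{2n}\cdot\frac2\pi+O(n^{-2}\log n).\qquad∎$$

The constants $9/2$ and $9/100$ agree with the refined moment asymptotics at the end of [BZ].

**Proof of Theorem 4.** By complementation, assume $u\le N/2$. Passing to subsequences, we have three cases. If $u=o(n)$, then $V\le nu=o(n^2)$, so the distance tends to $1$.

In the other two cases, use the tilt $(\theta_u,0)$, which does not change the law conditioned on $U=u$. Swapping two adjacent entries shows that each position is a descent with probability $1/(1+e^{\theta_u})$. So the tilted mean of $V$ is
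$$v=\frac N2-\frac N2\tanh\frac{\theta_u}2 .$$

If $u\asymp n$, then $\theta_u\asymp1$, so $N/2-v\asymp n^2$. Also $\operatorname{Var}V=O(n^3)$ by Lemma 5, and $\Pr(U=u)\asymp n^{-1/2}$ by (One). Chebyshev's inequality shows that, given $U=u$, we have $|V-v|\le n^{1.9}$ with probability $1-o(1)$. Again the distance tends to $1$.

If $u/n\to\infty$, then $\theta_u\to0$ and $\kappa\to0$. By Lemma 5(a), the tilted correlation tends to $0$ and $\operatorname{Var}V\sim\sigma^2$. Lemma 5(b) and (One) give, uniformly in $v'$,
$$\sigma\Pr(V=v'\mid U=u)=g\big((v'-v)/\sigma\big)+o(1).$$
By (Mar) and Lemmas 1 and 3, the unconditional uniform law of $V$ obeys the same formula with $N/2$ in place of $v$. So the distance tends to $0$ exactly when $N/2-v=o(\sigma)$, that is, when $\theta_u\sqrt n\to0$. Since $u\asymp n/(\theta_u+1/n)$, this means $u/n^{3/2}\to\infty$.

Finally, if $u\sim\xi n^{3/2}$, the equation defining $\theta_u$ gives $\theta_u\sim n/u$. Hence $(v-N/2)/\sigma\to-3/(4\xi)$. ∎
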